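\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\si}{\sigma}
\newcommand{\Var}{\operatorname{Var}}

\title{A short proof of the CLT for $L^p$ moduli of continuity of
Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a centered Gaussian process with stationary increments and
increment variance $\si^2(h)$, and let $f$ be a symmetric function, square
integrable for the standard Gaussian measure. Marcus and Rosen proved a
central limit theorem, as $h\downarrow0$, for
\[
 \int_a^b f\Big(\frac{G(x+h)-G(x)}{\si(h)}\Big)\,dx
\]
when $\si^2$ is concave or a suitable power. We give a short, self-contained
proof. Its tools are Gaussian integration by parts, the Leibniz rule and
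H\"older's inequality. It uses no diagrams, multiple stochastic integrals or
fourth moment theorem. The two infinite families of hypotheses in the general
theorem of Marcus and Rosen are replaced by a single condition, which takes a
few lines to check for concave functions and for powers.
\end{abstract}

\section{Introduction}

Let $G=\{G(x),\,x\in\mathbb R\}$ be a centered Gaussian process whose
increments are stationary, with variance
\[
 \si^2(h)=E(G(x+h)-G(x))^2\not\equiv0 .
\]
We take $G$ measurable, so that it can be integrated in $x$. As is well known,
$\si^2$ is then continuous, and $\si(h)>0$ for all small $h>0$. Fix $a<b$, put
$c=b-a$, and let $\eta$ be a standard normal random variable with law $\mu$.
For a nonconstant symmetric function $f\in L^2(\mu)$ consider
\[
 I(f,h)=\int_a^b f\Big(\frac{G(x+h)-G(x)}{\si(h)}\Big)\,dx .
\]
The choice $f=|\cdot|^p$ gives the $L^p$ modulus of continuity of $G$. Our
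purpose is to give a simple proof of the following two theorems of Marcus and
Rosen \cite[Theorems 1.1 and 1.2]{MR}.

\begin{theorem}\label{t1}
Suppose that $\si^2$ is concave, or that $\si^2(h)=h^r$ with $1<r\le3/2$. Then
every nonconstant symmetric $f\in L^2(\mu)$ satisfies
\begin{equation}\label{clt}
 \frac{I(f,h)-c\,Ef(\eta)}{\sqrt{\Var I(f,h)}}
 \ \stackrel{law}{\longrightarrow}\ N(0,1)\qquad\text{as }h\downarrow0 .
\end{equation}
\end{theorem}

For larger powers the Hermite rank of $f$ matters. Let
$H_m(s)=(-1)^me^{s^2/2}\frac{d^m}{ds^m}e^{-s^2/2}$ be the monic Hermite
polynomials, and expand
\begin{equation}\label{exp}
 f=Ef(\eta)+\sum_{m\ge q}\beta_mH_m,\qquad \beta_q\ne0,\qquad
 \sum_{m\ge q}m!\,\beta_m^2<\infty .
\end{equation}
Only even $m$ occur, so the rank $q$ is an even integer, $q\ge2$. (It is
$2k_0$ in \cite{MR}.)

\begin{theorem}\label{t2}
If $f$ is as in \eqref{exp} and $\si^2(h)=h^r$ with $0<r\le2-1/q$, then
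\eqref{clt} holds.
\end{theorem}

Both results follow from a general criterion. The normalized increments of $G$
have correlation function
\begin{equation}\label{rho}
 \rho_h(s)=\frac{\si^2(s+h)+\si^2(s-h)-2\si^2(s)}{2\si^2(h)},
\end{equation}
where $\si^2(-s)=\si^2(s)$. Set
\[
 A_j=A_j(h)=\int_a^b\!\!\int_a^b|\rho_h(x-y)|^j\,dx\,dy .
\]

\begin{theorem}\label{t3}
If $f$ is as in \eqref{exp} and
\begin{equation}\label{hyp}
 A_1(h)=o\big(A_q(h)^{1/q}\big)\qquad\text{as }h\downarrow0,
\end{equation}
then \eqref{clt} holds. In particular, if $A_1=o(A_2^{1/2})$, then
\eqref{clt} holds for every nonconstant symmetric $f\in L^2(\mu)$.
\end{theorem}

This contains the general theorem \cite[Theorem 1.3]{MR}, which assumes that
for every $j\ge1$
\[
 \sup_{a\le x\le b}\int_a^b|\rho_h(x-y)|^j\,dy\le C_jA_j
 \qquad\text{and}\qquad A_j^{1/j}=o\big(A_{j+1}^{1/(j+1)}\big).
\]
We need only the second condition, and only for $j=1$. Theorem \ref{t3} also
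contains \cite[Corollary 2.1]{MR}, which has \eqref{hyp} among its hypotheses.
We do not revisit the variance asymptotics tabulated in \cite{MR}, since our
proof has no use for them.

The proof in \cite{MR} computes all moments by summing over pairings, in the
tradition of Breuer and Major \cite{BM} and Sodin and Tsirelson \cite{ST}. The
simplest later approach that we know of writes each Hermite component as a
multiple Wiener--It\^o integral, estimates the contractions of its kernel, and
invokes the fourth moment theorem of Nualart and Peccati \cite{NP} together
with its multivariate form \cite{PT}. Darses, Nourdin and Nualart \cite{DNN}
treat $f=H_k$ and $\si^2(h)=h^r$ in this way. For stationary sequences see
\cite[Section 1]{N2}, \cite[Chapter 7]{NPbook} and, with rates, \cite{NPP}.
That approach leaves the probabilistic work to \cite{NP,PT}, whose proofs need
the theory of Wiener chaos along with stochastic calculus, Malliavin calculus
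\cite{NO}, exchangeable pairs \cite{NZ}, or a return to moments \cite{N1}.

Here one identity takes the place of all this. Integration by parts shows that
the characteristic function $\varphi$ of the normalized functional satisfies
$\varphi'(t)=-t\varphi(t)$, up to error terms that contain derivatives of a
function of modulus one. We write the Gaussian process as $(X+X')/\sqrt2$, with
$X$ and $X'$ independent, and integrate by parts backwards, once in $X$ and
once in $X'$; see \eqref{double}. The derivatives disappear, leaving a product
of two \emph{independent} Hermite polynomials, whose covariance is immediate.
All Hermite orders are handled together. Beyond elementary facts about Hermite
polynomials, the only theorem quoted is L\'evy's continuity theorem.

Several ingredients are borrowed. The differential equation for $\varphi$ is
used on Wiener space by Nualart and Ortiz-Latorre \cite{NO}. Deriving it by
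repeated integration by parts and the Leibniz rule is the method of Nourdin and
Nualart \cite[Theorem 3.1]{NN}, the closest precedent for our argument. The
integral in Lemma \ref{cycle} is the one that arises from contraction norms,
and we begin its estimate as in \cite[Section 1]{N2}. The reduction to
polynomials is the usual one, as in \cite{MR}. Independent copies are familiar
from Mehler's formula and from decoupling. What we add is the use of
\eqref{double} to bound the error terms, and the short treatment of the
hypotheses.

Theorem \ref{t3} is proved in Section \ref{s2}. Its hypothesis is checked for
concave $\si^2$ in Section \ref{s3} and for powers in Section \ref{s4}.
Section \ref{s5} deduces Theorems \ref{t1} and \ref{t2}.

\section{Proof of Theorem \ref{t3}}\label{s2}

Fix $h$ and write
\[
 X(x)=\frac{G(x+h)-G(x)}{\si(h)},\qquad
 \rho_{xy}=EX(x)X(y)=\rho_h(x-y).
\]
Integrals without limits are over $[a,b]$ in each variable. Since $\rho_h$ is
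continuous and $|\rho_h|\le\rho_h(0)=1$, the $A_j$ are positive and
nonincreasing in $j$. Recall that $H_m'=mH_{m-1}$ and
\begin{equation}\label{orth}
 E\big[H_m(X(x))H_n(X(y))\big]=\delta_{mn}\,m!\,\rho_{xy}^m .
\end{equation}

For a functional $\Psi$ of a path $u$, let
\[
 D_x\Psi(u)=\frac{d}{ds}\Psi\big(u+s\rho_h(x-\cdot)\big)\Big|_{s=0}.
\]
We only use functionals $\Psi=Pe^{iQ}$, where $P$ and $Q$ are polynomials in
finitely many integrals $\int w(y)u(y)^n\,dy$, and $Q$ is real. Here $w$ and
$u$ are real functions that lie in $L^p[a,b]$ for all $p<\infty$, as almost
every path of $X$ does. This class is preserved by $D_x$, and by the
substitution $u\mapsto(u+v)/\sqrt2$ for a fixed path $v$. The variables
$\int wX^n$ have moments of all orders, which justifies the uses of Fubini's
theorem below. They are $L^2$ limits of linear combinations of the $X(y)^n$,
so their joint law is determined by $\rho_h$.

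\begin{lemma}\label{ibp}
Let $X'$ be an independent copy of $X$ and let $Z=(X+X')/\sqrt2$. For all
$k,n\ge0$,
\begin{align}
 E\big[D_x^k\Psi(X)\big]&=E\big[H_k(X(x))\,\Psi(X)\big],\label{single}\\
 E\big[D_y^nD_x^k\Psi(X)\big]
 &=2^{(k+n)/2}\,E\big[H_k(X(x))\,H_n(X'(y))\,\Psi(Z)\big].\label{double}
\end{align}
\end{lemma}

\begin{proof}
The process $Y=X-X(x)\rho_h(x-\cdot)$ is independent of $X(x)$. Condition on
$Y$ and put $g(s)=\Psi(Y+s\rho_h(x-\cdot))$. Then \eqref{single} reads
$Eg^{(k)}(\eta)=E[H_k(\eta)g(\eta)]$. This follows from $k$ ordinary
integrations by parts, since $g$ and its derivatives grow polynomially.

Now apply \eqref{single} to the expectation on the right of \eqref{double},
first in $X$ with $X'$ fixed, then in $X'$ with $X$ fixed. Each derivative
brings a factor $2^{-1/2}$, so this expectation equals
$2^{-(k+n)/2}E[(D_y^nD_x^k\Psi)(Z)]$. Finally, $Z$ has the same law as $X$.
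\end{proof}

We need one estimate on the correlations. Put
\[
 \delta=\delta(h)=\big(A_1/A_q^{1/q}\big)^{1/2},
\]
so that \eqref{hyp} says $\delta\to0$.

\begin{lemma}\label{cycle}
Let $j\ge1$ and $k,n\ge0$ be integers with $j+k\ge q$, $j+n\ge q$ and
$k+n\ge1$. Then, with $C$ depending only on $c$ and $q$,
\[
 K:=\iiiint\big|\rho_{xy}^j\,\rho_{x'y'}^j\,\rho_{xx'}^k\,\rho_{yy'}^n\big|
 \,dx\,dy\,dx'\,dy'\le C\delta^2A_q^2 .
\]
\end{lemma}

\begin{proof}
Let $S=\int_{-c}^c\rho_h(s)^q\,ds$. As $q$ is even, $\int\rho_{xy}^q\,dy\le S$
for $a\le x\le b$. Moreover $S\le4A_q/c$, because \eqref{orth}, the triangle
inequality in $L^2$ and stationarity give
\begin{equation}\label{S}
 cS\le\int_{-2c}^{2c}(2c-|s|)\rho_h(s)^q\,ds
 =\frac1{q!}E\Big(\int_a^{a+2c}H_q(X(x))\,dx\Big)^2\le4A_q .
\end{equation}

By symmetry assume $k\ge1$. For $u,v\in[0,1]$ we have
\[
 u^jv^n\le u^q+v^q,\qquad u^jv^k\le uv^{q-1}+u^{q-1}v ,
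\]
as one sees by considering which of $u,v$ is larger. By the first inequality,
the integral of $|\rho_{x'y'}^j\rho_{yy'}^n|$ over $y'$ is at most $2S$. The
second inequality and H\"older's inequality then give
\[
 K\le4S\int\Big(\int|\rho_{xy}|\,dy\Big)
 \Big(\int|\rho_{xx'}|^{q-1}\,dx'\Big)dx
 \le4c^{1/q}A_1S^{2-1/q}\le C\delta^2A_q^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix $N\ge q$ and let $f_N=\sum_{m=q}^N\beta_mH_m$. By \eqref{orth},
\[
 V:=\Var I(f_N,h)=\sum_{m=q}^Nm!\,\beta_m^2A_m\ge q!\,\beta_q^2A_q .
\]
Put
\[
 W(u)=V^{-1/2}\int f_N(u(y))\,dy,\qquad \Phi=e^{itW},\qquad
 \varphi(t)=E\Phi(X).
\]
By \eqref{single},
\[
 \varphi'(t)=iE[W(X)\Phi(X)]
 =iV^{-1/2}\sum_{m=q}^N\beta_m\int E[D_x^m\Phi(X)]\,dx .
\]
Since $D_x\Phi=it\,(D_xW)\Phi$, the Leibniz rule gives
\[
 D_x^m\Phi=it\sum_{j=1}^m\binom{m-1}{j-1}(D_x^jW)(D_x^{m-j}\Phi),
\]
where
\[
 D_x^jW(u)=V^{-1/2}\sum_{l=q\vee j}^N\beta_l\frac{l!}{(l-j)!}
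 \int\rho_{xy}^j\,H_{l-j}(u(y))\,dy .
\]
Substitute, and use \eqref{single} to replace the factor $H_{l-j}(X(y))$ by
the derivative $D_y^{l-j}$. We obtain
\begin{equation}\label{ode}
 \varphi'(t)=-\frac tV\sum_{m,l=q}^N\sum_{j=1}^{m\wedge l}
 \beta_m\beta_l\binom{m-1}{j-1}\frac{l!}{(l-j)!}\,J(j,m-j,l-j),
\end{equation}
with
\[
 J(j,k,n)=\iint\rho_{xy}^j\,E[D_y^nD_x^k\Phi(X)]\,dx\,dy .
\]

For even $m$ we have $J(m,0,0)=A_m\varphi(t)$. Hence the terms of \eqref{ode}
with $j=m=l$ add up to exactly $-t\varphi(t)$. In every other term the indices
$(j,k,n)$ satisfy the hypotheses of Lemma \ref{cycle}. By \eqref{double},
\[
 J(j,k,n)=2^{(k+n)/2}
 E\Big[\Phi(Z)\iint\rho_{xy}^j\,H_k(X(x))\,H_n(X'(y))\,dx\,dy\Big].
\]
Now $|\Phi|=1$, and $X$ and $X'$ are independent. So the Cauchy--Schwarz
inequality and \eqref{orth} give
\[
 |J(j,k,n)|^2\le2^{k+n}\,k!\,n!\,K\le C2^{k+n}\,k!\,n!\,\delta^2A_q^2 .
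\]
As $V\ge q!\,\beta_q^2A_q$, it follows that
$|\varphi'(t)+t\varphi(t)|\le C_N\delta|t|$, where $C_N$ depends on neither
$h$ nor $t$. Multiplying by $e^{t^2/2}$ and integrating from $0$, we get
\begin{equation}\label{poly}
 |\varphi(t)-e^{-t^2/2}|\le C_N\delta .
\end{equation}

It remains to let $N$ grow. Put $U=I(f,h)-c\,Ef(\eta)$ and $U_N=I(f_N,h)$.
Since $A_m\le A_q$ for $m\ge q$, \eqref{orth} shows that
\[
 \frac{\|U-U_N\|_2^2}{\|U\|_2^2}
 \le\frac{\sum_{m>N}m!\,\beta_m^2}{q!\,\beta_q^2}=:\epsilon_N^2 ,
\]
and $\epsilon_N$ does not depend on $h$. Thus $U/\|U\|_2$ is within
$2\epsilon_N$ in $L^2$ of $U_N/\|U_N\|_2=W(X)$. By \eqref{poly},
\[
 \big|Ee^{itU/\|U\|_2}-e^{-t^2/2}\big|\le C_N\delta(h)+2|t|\epsilon_N .
\]
Let $h\downarrow0$ and then $N\to\infty$. L\'evy's continuity theorem gives
\eqref{clt}.

The last assertion of the theorem follows from H\"older's inequality,
$A_2^{1/2}\le c^{1-2/q}A_q^{1/q}$.
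\end{proof}

\section{Concave \boldmath$\si^2$}\label{s3}

\begin{lemma}\label{concave}
If $\si^2$ is concave on $[0,c]$, then $A_1\le2\sqrt{3ch}\,A_2^{1/2}$ for all
small $h>0$.
\end{lemma}

\begin{proof}
By \eqref{rho} and concavity, $\rho_{xy}\le0$ when $h\le|x-y|\le c-h$. The
rest of the square $[a,b]^2$, which we call $B$, has area at most
$2ch+h^2\le3ch$. Since $\iint\rho_{xy}\,dx\,dy=E(\int X(x)\,dx)^2\ge0$, the
negative part of $\rho_{xy}$ has no larger an integral than the positive part.
Therefore
\[
 A_1\le2\iint_B|\rho_{xy}|\,dx\,dy\le2\sqrt{3ch}\,A_2^{1/2}.\qedhere
\]
\end{proof}

\section{\boldmath$\si^2(h)=h^r$, $1<r<2$}\label{s4}

\begin{lemma}\label{power}
If $\si^2(h)=h^r$ with $1<r\le2-1/q$, then \eqref{hyp} holds.
\end{lemma}

\begin{proof}
The function $|s|^r$ is convex, so $\rho_h\ge0$. Hence, by Minkowski's
inequality,
\[
 A_1=E\Big(\int X(x)\,dx\Big)^2
 =h^{-r}E\Big(\int_0^h\big(G(b+s)-G(a+s)\big)\,ds\Big)^2\le c^rh^{2-r}.
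\]
On the other hand, \eqref{rho} shows that
$h^{r-2}\rho_h(s)\to\frac12r(r-1)|s|^{r-2}$ for $s\ne0$. By Fatou's lemma,
\[
 \liminf_{h\downarrow0}h^{(r-2)q}A_q
 \ge\Big(\frac{r(r-1)}2\Big)^q\iint\frac{dx\,dy}{|x-y|^{(2-r)q}}=\infty,
\]
because $(2-r)q\ge1$. Thus $h^{2-r}=o(A_q^{1/q})$.
\end{proof}

Note that the critical value $r=2-1/q$ needs no separate argument.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t1}]
We have $A_1=o(A_2^{1/2})$, by Lemma \ref{concave} when $\si^2$ is concave,
and by Lemma \ref{power} with $q=2$ when $\si^2(h)=h^r$, $1<r\le3/2$. Apply
the last assertion of Theorem \ref{t3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $r\le1$ the function $h^r$ is concave, and Theorem \ref{t1} applies. For
$1<r\le2-1/q$, combine Lemma \ref{power} with Theorem \ref{t3}.
\end{proof}

\begin{remark}
The hypotheses are only needed locally. Suppose that $G$ is defined on
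$[a,b+2\epsilon]$, where $0<\epsilon\le c$. For $h<\epsilon$, replace the
interval $[a,a+2c]$ in \eqref{S} by $[a,b+\epsilon]$. This gives
$\epsilon S\le4A_q$, and nothing else in Section \ref{s2} changes. Lemmas
\ref{concave} and \ref{power} use the form of $\si^2$ only on $[0,c+h]$.
Taking $f=|\cdot|^p$, we recover the CLT for the $L^p$ modulus of continuity
in the form given in \cite[Corollary 1.1]{MR}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} P. Breuer and P. Major, Central limit theorems for non-linear
functionals of Gaussian fields, \emph{J. Multivariate Anal.} 13 (1983),
425--441.

\bibitem{DNN} S. Darses, I. Nourdin and D. Nualart, Limit theorems for
nonlinear functionals of Volterra processes via white noise analysis,
\emph{Bernoulli} 16 (2010), 1262--1293.

\bibitem{MR} M. B. Marcus and J. Rosen, CLT for $L^p$ moduli of continuity of
Gaussian processes, \emph{Stochastic Process. Appl.} 118 (2008), 1107--1135.
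Numbering follows arXiv:math/0610894.

\bibitem{N1} I. Nourdin, Yet another proof of the Nualart--Peccati criterion,
arXiv:1107.3252 (2011).

\bibitem{N2} I. Nourdin, Lectures on Gaussian approximations with Malliavin
calculus, arXiv:1203.4147 (2012).

\bibitem{NN} I. Nourdin and D. Nualart, Central limit theorems for multiple
Skorohod integrals, \emph{J. Theoret. Probab.} 23 (2010), 39--64;
arXiv:0707.3448.

\bibitem{NPbook} I. Nourdin and G. Peccati, \emph{Normal Approximations with
Malliavin Calculus: From Stein's Method to Universality}, Cambridge Tracts in
Mathematics 192, Cambridge University Press, 2012.

\bibitem{NPP} I. Nourdin, G. Peccati and M. Podolskij, Quantitative
Breuer--Major theorems, \emph{Stochastic Process. Appl.} 121 (2011), 793--812.

\bibitem{NZ} I. Nourdin and G. Zheng, Exchangeable pairs on Wiener chaos,
arXiv:1704.02164 (2017).

\bibitem{NO} D. Nualart and S. Ortiz-Latorre, Central limit theorems for
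multiple stochastic integrals and Malliavin calculus, \emph{Stochastic
Process. Appl.} 118 (2008), 614--628.

\bibitem{NP} D. Nualart and G. Peccati, Central limit theorems for sequences
of multiple stochastic integrals, \emph{Ann. Probab.} 33 (2005), 177--193.

\bibitem{PT} G. Peccati and C. A. Tudor, Gaussian limits for vector-valued
multiple stochastic integrals, \emph{S\'eminaire de Probabilit\'es XXXVIII},
Lecture Notes in Math. 1857, Springer, 2005, 247--262.

\bibitem{ST} M. Sodin and B. Tsirelson, Random complex zeroes, I. Asymptotic
normality, \emph{Israel J. Math.} 144 (2004), 125--149.

\end{thebibliography}
\end{document}
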